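\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\FLa}{(-\Delta)^{\alpha/2}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fractional parabolic Lane--Emden systems]{Liouville theorems up to the critical hyperbola for parabolic Lane--Emden systems involving the fractional Laplacian}
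\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system $u_t+\sigma_1\FLa u=v^p$, $v_t+\sigma_2\FLa v=u^q$ in $\Rd\times\RR$, where $d\ge2$, $0<\alpha\le2$ and $pq>1$. We prove that zero is its only non-negative solution for every $(p,q)$ below the critical hyperbola, provided $d\ge3\alpha$ when $\sigma_1=\sigma_2$, and $d\ge 6\alpha$ for arbitrary diffusion coefficients. The hyperbola is sharp. In lower dimensions the same conclusion holds under an explicit bound on one of the exponents. As a consequence we obtain universal blow-up and decay estimates in arbitrary open sets, independent of the exterior data. The main tool is a Lyapunov functional built from a monotone vector field, which makes it compatible with the jumps of the stable process.
\end{abstract}

\maketitle

\section{Introduction}

The Lane--Emden conjecture, in its fractional form, asserts that if $\alpha\in(0,2]$ and $p,q>0$ obey
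\begin{equation}\label{sub}
\frac1{p+1}+\frac1{q+1}>\frac{d-\alpha}{d},
\end{equation}
then there is no positive solution of
\begin{equation}\label{ell}
\FLa u=v^p,\qquad \FLa v=u^q\qquad\text{in }\Rd .
\end{equation}
Equality in \eqref{sub} defines the critical hyperbola. For a long time only parts of this range were within reach. One of them is the region where even super-solutions fail to exist. Biswas \cite{B} studied it, in exterior domains and with potentials, by means of hitting time estimates for the stable process. The whole range \eqref{sub} has recently been settled, by OpenAI \cite{OAI} for $\alpha=2$ and by Mei and Wei \cite{MW} for $\alpha<2$.

Such theorems are sought mainly because they yield a priori estimates. For the associated evolution problem, however, it is not enough to exclude steady states. One has to exclude all solutions that exist for every $t\in\RR$, see \cite{PQS2}. The parabolic Lane--Emden conjecture (cf.\ \cite{NNP,GPWY}) predicts that the threshold is again the critical hyperbola. For the scalar equation $u_t-\Delta u=u^p$ this is a theorem of Quittner \cite{Q}. The system is harder because it is not a gradient flow: its energy is dissipated at the rate $2\int u_tv_t$, which has no sign. Guo, Peng, Wang and Yuan \cite{GPWY} have overcome this difficulty for $d\ge6$, when both equations are driven by the same heat operator $\partial_t-\Delta$.

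The subject of this article is the conjecture for systems of the form
\begin{equation*}
\left\{
\begin{aligned}
\partial_tu+\sigma_1\FLa u&=v^p,\\
\partial_tv+\sigma_2\FLa v&=u^q,
\end{aligned}
\right.
\end{equation*}
in which the diffusion may be nonlocal and the two species may diffuse at different rates. For $d\ge2$ we reach the critical hyperbola when $d\ge3\alpha$ and $\sigma_1=\sigma_2$. This includes, for instance, the half-Laplacian in $\RR^3$. When $d\geq 6\alpha$ we reach it for all $\sigma_1,\sigma_2>0$, which is new for the Laplacian as well. In the remaining dimensions we cover only a part of the range \eqref{sub}. Section~\ref{S-main} contains the statements and a comparison with earlier work, and Section~\ref{S-proof} the proofs.

\section{Main results}\label{S-main}

Throughout, $d\ge2$, $\alpha\in(0,2]$, $p,q>0$ and $pq>1$. For an open set $D\subset\Rd$ and an interval $I=(T_1,T_2)$, possibly unbounded, we study
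\begin{equation}\tag{P}\label{P}
\left\{
\begin{aligned}
\partial_tu+\sigma_1\FLa u&=v^p&&\text{in }D\times I,\\
\partial_tv+\sigma_2\FLa v&=u^q&&\text{in }D\times I,\\
u,v&\ge0&&\text{in }\Rd\times I.
\end{aligned}
\right.
\end{equation}
We label the two equations so that $\sigma_1\ge\sigma_2>0$. Our main result is the following.

\begin{theorem}\label{T1}
Suppose that $d\ge6\alpha$, or that $\sigma_1=\sigma_2$ and $d\ge3\alpha$. If \eqref{sub} holds, then $u=v=0$ is the only solution of \eqref{P} in $\Rd\times\RR$.
\end{theorem}

Neither boundedness, decay nor symmetry is assumed. Theorem~\ref{T1} follows from a result valid in every dimension under a condition on one of the exponents.

\begin{assumption}\label{A}
The pair $(p,q)$ satisfies \eqref{sub}, and
\[
q<2\qquad\text{or}\qquad p<\frac{(\sigma_1+\sigma_2)^2}{\sigma_1^2+\sigma_2^2}\,.
\]
\end{assumption}

For $\sigma_1=\sigma_2$ the displayed condition reads $\min\{p,q\}<2$. It holds for all $\sigma_1,\sigma_2$ if $\min\{p,q\}\le1$ or $\max\{p,q\}<2$.

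\begin{theorem}\label{T2}
Under Assumption~\ref{A}, $u=v=0$ is the only solution of \eqref{P} in $\Rd\times\RR$.
\end{theorem}

Our last result is the corresponding a priori estimate.

\begin{theorem}\label{T3}
Under Assumption~\ref{A} there is a constant $C=C(d,\alpha,p,q,\sigma_1,\sigma_2)$ such that every solution of \eqref{P} satisfies
\[
u(x,t)\le C\,\delta(x,t)^{-\frac{p+1}{pq-1}},\qquad v(x,t)\le C\,\delta(x,t)^{-\frac{q+1}{pq-1}}\qquad\text{in }D\times I,
\]
where $\delta(x,t)=\min\{t-T_1,\;T_2-t,\;\dist(x,D^c)^\alpha\}$.
\end{theorem}

\begin{remark}
The constant depends neither on $D$ nor on the values of $u,v$ outside $D$. For $D=\Rd$, Theorem~\ref{T3} shows that blow-up is never faster than for spatially constant solutions, and that all global solutions decay at a universal rate. For an exterior domain and $I=\RR$ it gives $u\le C|x|^{-\alpha(p+1)/(pq-1)}$ and $v\le C|x|^{-\alpha(q+1)/(pq-1)}$ for large $|x|$.
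\end{remark}

Solutions are understood as follows. Let $\omega_\alpha(x)=(1+|x|)^{-d-\alpha}$. The functions $u,v$ are continuous in $D\times I$, belong to $L^1_{\rm loc}(I;L^1(\Rd,\omega_\alpha))$, and satisfy the equations in the sense of distributions. When $\alpha=2$ the integrability condition is dropped and the values outside $D$ play no role.

\subsection{Comparison and discussion}
\begin{enumerate}
\item[(a)] Condition \eqref{sub} is sharp. On the critical hyperbola the extremals of the Hardy--Littlewood--Sobolev inequality \cite{L,H} solve \eqref{ell}, and constant multiples of them are steady states of \eqref{P}. See \cite{SZ,CGH} for steady states above the hyperbola. For $pq=1$ there are positive solutions in $\Rd\times\RR$ that are exponentials in $t$.

\item[(b)] Fujita type theorems \cite{EH,FLU,KO} exclude global solutions in the range $\frac{\max\{p,q\}+1}{pq-1}\ge\frac d\alpha$. For $p=q$ this is $p\le\frac{d+\alpha}{d}$. The stationary result of \cite{B} reaches $p<\frac d{d-\alpha}$, while \eqref{sub} is $p<\frac{d+\alpha}{d-\alpha}$. For $\alpha<2$ we know of no Liouville theorem in the literature for the parabolic system beyond the Fujita range.

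\item[(c)] The closest work is \cite{GPWY}, which treats $\alpha=2$, $\sigma_1=\sigma_2$ and $\min\{p,q\}\le2$. We take two ideas from it. The first is to correct the energy by a term $u^{q+1}\phi(v_t/u^q)$, with profiles $\phi$ of power type. The second is to bound the measure of super-level sets by the dissipation, using compactness and the elliptic theorem. This device has its origin in \cite{Q}, and is used in \cite{GOX} for the scalar equation $(\partial_t-\Delta)^su=u^p$.

The energy identity of \cite{GPWY} is pointwise. It relies on the chain rule and on the two equations having the same operator. Here we look instead for a pair of multipliers that forms a monotone vector field in the variables $(u,v_t)$. Monotonicity gives a two-point inequality, \eqref{two} below, which can be integrated against any symmetric jump kernel. The other new ingredients are the construction of such fields for $\sigma_1\neq\sigma_2$ (Lemma~\ref{L-prof}) and a one-sided bound on $v_t$ for sublinear sources (Lemma~\ref{L-low}). Our use of Dynkin's formula in balls follows \cite{B}.

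\item[(d)] We do not prove the conjecture in full. For $\sigma_1=\sigma_2$ the exponents $p,q\ge2$ are not covered, and they are compatible with \eqref{sub} when $d<3\alpha$. The restriction $d\ge2$ is inherited from Theorem~\ref{T-ell} below.
\end{enumerate}

The letters $C,c$ stand for positive constants that depend only on $d,\alpha,p,q,\sigma_1,\sigma_2$ and need not be the same at each occurrence.

\section{Proofs}\label{S-proof}

We first fix notation and collect known facts. Write $L=\FLa$. For $\alpha<2$,
\[
Lw(x)=\mathrm{p.v.}\int_\Rd\bigl(w(x)-w(y)\bigr)k(x-y)\,dy,\qquad k(z)=c_{d,\alpha}|z|^{-d-\alpha},
\]
and for $\alpha=2$ we put $k=0$. Let $S_t=e^{-tL}$ be the semigroup of the symmetric $\alpha$-stable process, and $h_t(x)=t^{-d/\alpha}h_1(t^{-1/\alpha}x)$ its kernel. The function $h_1$ is positive and radially decreasing. Standard estimates for the symbol $e^{-t|\xi|^\alpha}$ give
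\begin{equation}\label{ker}
|\partial_t^j\nabla^mh_t(x)|\le C_{j,m}\,(t^{1/\alpha}+|x|)^{-d-j\alpha-m}.
\end{equation}
The transition density $h^B_t(x,y)$ of the process killed on leaving a ball $B$ is continuous and positive in $(0,\infty)\times B\times B$, see \cite{CS}. We also use the elliptic theorem in the following form.

\begin{theorem}[{\cite[Corollary~1.3]{MW} for $\alpha<2$, \cite{OAI} for $\alpha=2$}]\label{T-ell}
Let $d\ge2$ and let \eqref{sub} hold. Then \eqref{ell} has no bounded, smooth, positive solution.
\end{theorem}

After exchanging the two equations if necessary and dilating $x$, the system becomes
\begin{equation}\label{sys}
\partial_tu+\theta Lu=v^p,\qquad \partial_tv+Lv=u^q,
\end{equation}
and the second condition in Assumption~\ref{A} becomes
\begin{equation}\label{hyp}
\theta>1\ \text{ and }\ q<2,\qquad\text{or}\qquad 0<\theta\le1\ \text{ and }\ q<\frac{(1+\theta)^2}{1+\theta^2}.
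\end{equation}
We work with \eqref{sys} from now on. Put
\[
a=\frac{2(p+1)}{pq-1},\qquad b=\frac{2(q+1)}{pq-1},\qquad \gamma=a+b+2,\qquad n=\frac{2d}{\alpha}.
\]
Then $pb=a+2$, $qa=b+2$ and $(q+1)a=(p+1)b=\gamma$. Since $1-\frac1{p+1}-\frac1{q+1}=\frac2\gamma$, condition \eqref{sub} says exactly that $\gamma>n$. Let
\[
\sB_R(x)=B(x,R^{2/\alpha}),\qquad Q_R(x,t)=\sB_R(x)\times(t-R^2,t+R^2),
\]
the centre being omitted if it is the origin. The sets $Q_R$ are the balls of the metric $\max\{|x-y|^{\alpha/2},|t-s|^{1/2}\}$, and $|Q_R|=cR^{n+2}$. The system is invariant under translations and under the scaling
\begin{equation}\label{scal}
(u,v)\mapsto(\lambda^au,\lambda^bv)(\lambda^{2/\alpha}x,\lambda^2t),
\end{equation}
which multiplies the function $M=\max\{u^{1/a},v^{1/b}\}$ by $\lambda$.

The first four lemmas use only $pq>1$.

\begin{lemma}\label{L-mass}
If $(u,v)$ is a solution in $Q_{3R}$, then
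\[
\sup_{|t|\le R^2}R^{-n}\int_{\sB_R}u(y,t)\,dy+\int_{-R^2}^{R^2}\int_{\sB_{2R}^c}u(z,t)k(z)\,dz\,dt\le CR^{-a}.
\]
The same holds for $v$, with $b$ in place of $a$.
\end{lemma}

\begin{proof}
Let $w\ge0$ solve $\partial_tw+\sigma Lw=f\ge0$ near $\overline B\times[s,t]$, where $B$ is a ball and $f$ is continuous. Dynkin's formula, together with the Ikeda--Watanabe formula \cite{IW} for the exit by a jump, gives for $x\in B$
\begin{equation}\label{dyn}
\begin{split}
w(x,t)\ge{}&\int_Bh^B_{\sigma(t-s)}(x,y)w(y,s)\,dy\\
&+\int_s^t\!\int_Bh^B_{\sigma(t-\tau)}(x,y)\Bigl[f(y,\tau)+\sigma\int_{B^c}k(y-z)w(z,\tau)\,dz\Bigr]dy\,d\tau .
\end{split}
\end{equation}
(Apply the formulas to mollifications of $w$ and use Fatou's lemma.) By scaling and positivity, $h^{\sB_{2r}}_{\sigma t}(x,y)\ge cr^{-n}$ for $x,y\in\sB_r$, $r^2\le t\le4r^2$ and $\sigma\in\{1,\theta\}$.

We may assume $R=1$. Let $m_u(r,s)$ be the infimum of $u$ over $\sB_r\times[s,s+r^2]$, and define $m_v$ likewise. By \eqref{dyn} with $B=\sB_2$, the quantity to be estimated is at most $Cm_u(1,2)$. Again by \eqref{dyn},
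\[
m_v(r,s+2r^2)\ge cr^2m_u(r,s)^q,\qquad m_u(r,s+4r^2)\ge cr^2m_v(r,s+2r^2)^p .
\]
Take $r_j=2^{-j}$, $s_0=2$ and $s_{j+1}=s_j+4r_j^2$, so that all times involved lie in $[2,8]$. Since $apq=a+2+2p$, the numbers $\mu_j=r_j^a\,m_u(r_j,s_j)$ satisfy $\mu_{j+1}\ge c\mu_j^{pq}$. If $c\mu_0^{pq-1}\ge1$, then $\mu_j\ge\mu_0>0$ for all $j$. But $\mu_j\to0$, because $u$ is bounded on $\overline{\sB_1}\times[2,8]$. Hence $\mu_0\le C$. The argument for $v$ is symmetric.
\end{proof}

Next we construct a parametrix.

\begin{lemma}\label{L-par}
Let $\sigma\in\{1,\theta\}$. There are $E,K\in L^1(\RR^{d+1})$, supported in $\{0\le t<1\}$ and with $E$ compactly supported in $Q_1$, such that
\[
w(P)=E*f(P)+K*w(P)
\]
whenever $\partial_tw+\sigma Lw=f$ in $Q_1(P)$ and $f$ is continuous there. Moreover:
\begin{itemize}
\item[(a)] $|K|+|\nabla K|+|\partial_tK|\le C\omega_\alpha(x)$ for $t>0$, and $K$ is supported in $Q_1$ if $\alpha=2$.
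\item[(b)] $\|E(\cdot+y,\cdot)-E\|_{L^1}\le C|y|^{\alpha/2}$ for $y\in\Rd$.
\item[(c)] Let $0<\beta<\min\{\alpha,1\}$. If $f$ is continuous in $Q_2$ and $\|f(\cdot,t)\|_{C^\beta(\sB_2)}\le1$ for $|t|<4$, then $\partial_t(E*f)$ is continuous in $Q_1$ and bounded there by $C_\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma(x,t)=h_{\sigma t}(x)\mathbf 1_{\{t>0\}}$, and let $\zeta\in C_c^\infty(Q_1)$ equal $1$ near the origin. Set $E=\zeta\Gamma$ and $K=(\partial_t+\sigma L)[(1-\zeta)\Gamma]$, so that $(\partial_t+\sigma L)E=\delta_0-K$. By \eqref{ker}, all derivatives of $(1-\zeta)\Gamma$ are bounded for $t>0$. This gives (a) for $|x|\le2$. For $|x|>2$ we have $K(x,t)=\sigma S_{\sigma t}[\zeta(\cdot,t)k(x-\cdot)](0)$, and (a) follows from $|\partial_tS_t\varphi|\le C\|\varphi\|_{C^2}$. The representation of $w$ now follows for smooth $w$, and then in general by mollification.

Part (b) is a consequence of
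\[
\|h_t(\cdot+y)-h_t\|_{L^1(\Rd)}\le C\min\{1,|y|t^{-1/\alpha}\}\le C|y|^{\alpha/2}t^{-1/2}.
\]
For (c), note that $e(\tau)=\int E(z,\tau)\,dz$ is of class $C^1$ on $[0,\infty)$ and $e(0+)=1$. For smooth $f$, integration by parts in $\tau$ gives
\[
\begin{split}
\partial_t(E*f)(x,t)={}&f(x,t)+\int_0^1e'(\tau)f(x,t-\tau)\,d\tau\\
&+\int_0^1\!\int\partial_\tau E(z,\tau)\bigl[f(x-z,t-\tau)-f(x,t-\tau)\bigr]dz\,d\tau .
\end{split}
\]
Since $\int|\partial_\tau E(z,\tau)||z|^\beta dz\le C\tau^{\beta/\alpha-1}$ by \eqref{ker}, we obtain (c) by approximation.
\end{proof}

Let $\sS$ be the set of bounded solutions of \eqref{sys} in $\Rd\times\RR$ with $u,v>0$ everywhere. Our goal is to show that $\sS$ is empty. The next lemma explains why this suffices.

\begin{lemma}\label{L-comp}
Let $(u_j,v_j)$ be solutions in $Q_{3j}$ with $M_j(0)=1$. There are points $P_j$ and numbers $\lambda_j\le1$, with $Q_{j\lambda_j}(P_j)\subset Q_{2j}$, such that a subsequence of the solutions, centred at $P_j$ and rescaled by $\lambda_j$ as in \eqref{scal}, converges locally uniformly to an element of $\sS$.
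\end{lemma}

\begin{proof}
We use the doubling argument of \cite{PQS1}. Start from $P=0$. Whenever $Q_{j/M_j(P)}(P)$ contains a point at which $M_j>2M_j(P)$, replace $P$ by that point. The successive sets $Q_{2j/M_j(P)}(P)$ are nested and $M_j$ is bounded on $Q_{2j}$, so the procedure stops at some $P_j$. Put $\lambda_j=1/M_j(P_j)$. The rescaled solutions, still denoted by $(u_j,v_j)$, satisfy $M_j(0)=1$ and $M_j\le2$ in $Q_j$.

Let $R=j/3$ and $\tilde u_j=u_j\mathbf 1_{\sB_{2R}}$. On any compact set, for large $j$,
\[
u_j=E*v_j^p+K*\tilde u_j+K*(u_j-\tilde u_j).
\]
The first two terms are convolutions of fixed $L^1$ kernels with uniformly bounded functions, so they are equicontinuous. The third is $O(R^{-a})$ by Lemmas~\ref{L-mass} and~\ref{L-par}(a). The same applies to $v_j$. Hence a subsequence converges locally uniformly to a bounded continuous pair $(u,v)$ with $M(0)=1$. The tail bound of Lemma~\ref{L-mass} also allows us to pass to the limit in the equations.

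Being bounded, $u$ and $v$ satisfy Duhamel's formula. If one of them vanishes at a point $(x_0,t_0)$, then both vanish for $t\le t_0$. In that case the supremum $m$ of $u$ over $\Rd\times[t_0,t_0+\tau]$ satisfies $m\le\tau^{p+1}m^{pq}$ and $m\le2^a$. Thus $m=0$ for a fixed small $\tau$. Repeating this step we get $u=v=0$, which contradicts $M(0)=1$. Therefore $(u,v)\in\sS$.
\end{proof}

For $(u,v)\in\sS$ we define the regularity scale
\[
\rho(P)=\sup\{r>0:\ M\le1/r\text{ in }Q_{3r}(P)\}.
\]
It is finite, bounded away from zero, and continuous by the triangle inequality.

\begin{lemma}\label{L-reg}
Let $(u,v)\in\sS$. Then $u_t$ and $v_t$ are bounded and continuous. With $\rho=\rho(x,t)$ we have, at the point $(x,t)$,
\[
u\le\rho^{-a},\qquad v\le\rho^{-b},\qquad |v_t|\le C\rho^{-qa},
\]
and $|u(x,t)-u(y,t)|\le C\rho^{-a-1}|x-y|^{\alpha/2}$ for all $y\in\sB_\rho(x)$.
\end{lemma}

\begin{proof}
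By translation and scaling, assume that $(x,t)=0$ and $\rho=1$, so that $M\le1$ in $Q_3$. Lemma~\ref{L-mass} with $R=1,2,4,\dots$ gives $\int(u+v)(y,s)\,\omega_\alpha(y)\,dy\le C$ for every $s$. By Lemma~\ref{L-par}(a),(b), the functions $u,v$ are $\frac\alpha2$-H\"older continuous in $x$ in $Q_2$, with constant $C$. Hence $u^q$ and $v^p$ are H\"older continuous in $x$ there. Lemma~\ref{L-par}(a),(c) now shows that $u_t,v_t$ are continuous and bounded by $C$ in $Q_1$. The powers of $\rho$ are dictated by \eqref{scal}, since $b+2=qa$.
\end{proof}

We turn to the Lyapunov functional. It is determined by two functions of one variable.

\begin{lemma}\label{L-prof}
Assume \eqref{hyp}. There are locally Lipschitz functions $Y,Z$ on $\RR$, with $Y(0)=Z(0)=0$, such that almost everywhere
\begin{gather}
Z'=1-Y-q(1-s)Y',\label{ode}\\
Y'\ge0,\qquad sZ'-Z\ge0,\qquad (Y-qsY'-\theta Z')^2\le4\theta q\,Y'\,(sZ'-Z).\label{mon}
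\end{gather}
Moreover, $Z(s)\ge c\min\{s^2,|s|\}$. If $q\ge1$, then $|Y(s)|\le C(1+|s|^{1/q})$ and $Z(s)\le C|s|$ on $\RR$. If $q<1$, then $Y(s)$ and $Z(s)/s$ are bounded on every half-line $[s_0,\infty)$.
\end{lemma}

\begin{proof}
We choose $Y$ and let \eqref{ode} define $Z$. In every case we will have $Z'(0)=0$ and $Z''\ge c$ near $0$. The lower bound on $Z$ then follows, because $sZ'\ge Z$ makes $Z(s)/|s|$ non-decreasing in $|s|$ on each half-line.

Suppose first that $q=1$. Take $Y'(0)=1$ and $Y''=-\eps\mathbf 1_{[-1/2,1/2]}$ with $0<\eps<1$, so that $Z''=\eps(1-s)\mathbf 1_{[-1/2,1/2]}$. With $\bar s=\min\{|s|,\frac12\}$ we find
\[
Y'\ge\tfrac12,\qquad sZ'-Z\ge\tfrac14\eps\bar s^2,\qquad |Y-sY'-\theta Z'|\le(1+2\theta)\eps\bar s .
\]
All the assertions follow if $\eps$ is small.

Now let $q\ne1$, and put $\ell=1/q$ and $y_*=\theta/(1+\theta)$. For a parameter $\mu\neq0$ write $z=1-\mu s$ and $\nu=\theta(1-\mu)$. Where $z>0$, consider
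\begin{equation}\label{Y}
Y=(1-z^\ell)/\mu .
\end{equation}
Direct computation gives
\[
qY'=z^{\ell-1},\qquad Z'=\frac{\mu-1}{\mu}(1-z^{\ell-1}),\qquad \theta Z''=\nu(1-\ell)z^{\ell-2},
\]
and therefore
\[
Y-qsY'-\theta Z'=\frac{1+\nu}{\mu}(1-z^{\ell-1}),\qquad \theta(sZ'-Z)=\frac{\nu(1-\ell)}{\mu^2}J_1(z),
\]
where $J_1(z)=\int_1^z(\tau-1)\tau^{\ell-2}d\tau\ge0$. Thus \eqref{mon} holds and $Z''>0$, provided that $\nu(1-\ell)>0$ and
\begin{equation}\label{red}
(1+\nu)^2J_2(z)\le4\nu(1-\ell)J_1(z),\qquad\text{where } J_2(z)=z^{1-\ell}-2+z^{\ell-1}.
\end{equation}
When $1<q<2$ we have $0<2-2\ell<1$ and $J_2'/J_1'=(1-\ell)(z^{2-2\ell}-1)/(z-1)$. By concavity of $z^{2-2\ell}$, and since $J_1(1)=J_2(1)=0$, it follows that
\begin{equation}\label{J}
J_2\le(1-\ell)J_1\quad\text{for }z>0,\qquad J_2\le2(1-\ell)^2J_1\quad\text{for }z\ge1 .
\end{equation}
We choose $\mu$ as follows.
\begin{itemize}
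\item[(i)] If $q<1$, take $\mu=1/y_*$. Then $\nu=-1$ and \eqref{red} is immediate.
\item[(ii)] If $q>1$ and $\theta>1$, take $\mu=1-1/\theta$. Then $\nu=1$ and \eqref{red} is the first inequality in \eqref{J}.
\item[(iii)] If $q>1$ and $\theta\le1$, take $\mu=\eps$ for $s<0$ and $\mu=-\eps$ for $s>0$, so that $z\ge1$. By the second inequality in \eqref{J}, \eqref{red} holds once $(1-\ell)(1+\nu)^2\le2\nu$, that is, once $q\le(1+\nu)^2/(1+\nu^2)$. By \eqref{hyp} this is true for small $\eps>0$.
\end{itemize}
In each case $Y$ reaches the value $y_*$ at some $s_*>0$. There $z=0$ in case (i), and $z>0$ in the other two cases. We use \eqref{Y} for $s<s_*$ and set $Y=y_*$ for $s\ge s_*$.

For $s>s_*$ we have $Y'=0$, $Z'=1-y_*$ and $Y-qsY'-\theta Z'=0$. Also $sZ'-Z$ equals the constant $\kappa=s_*(1-y_*)-Z(s_*)$, and it remains to see that $\kappa\ge0$. Let $m=qY'(s_*-)$. If $m=0$, this is the second inequality in \eqref{mon} at $s_*-$. If $m>0$, the third inequality at $s_*-$ reads
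\[
m^2\bigl(\theta(1-s_*)-s_*\bigr)^2\le4\theta m\bigl(\kappa-s_*(1-s_*)m\bigr),
\]
whence $4\theta\kappa\ge m\,(\theta(1-s_*)+s_*)^2\ge0$. The growth bounds can be read off from the formulas for $Y$ and $Z'$.
\end{proof}

For $q<1$ these profiles grow too fast as $s\to-\infty$. The next lemma shows that this region is never visited.

\begin{lem\label{L-low}
Let $q<1$ and $(u,v)\in\sS$. Then $v_t\ge-C_0u^q$, where $C_0=C_0(d,\alpha,\theta)$.
\end{lemma}

\begin{proof}
Put $g=u^q$. By Duhamel's formula and Jensen's inequality, $g(t)\ge S_{\theta\tau}g(t-\tau)$ for $\tau>0$. This inequality and the equation $v_t+Lv=g$ survive mollification in $(x,t)$. So we may assume that $g,v$ are smooth with bounded derivatives, and then $g_t+\theta Lg\ge0$. Define
\[
T_\tau=\frac{S_\tau-\theta S_{\theta\tau}}{1-\theta}\quad\text{if }\theta\ne1,\qquad T_\tau=S_\tau+\tau\partial_\tau S_\tau\quad\text{if }\theta=1 .
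\]
Then $T_0$ is the identity and $\partial_\tau T_\tau+LS_\tau=-\theta LT_\tau$. Since $\tau^{d/\alpha}h_\tau(x)$ is non-decreasing in $\tau$, the operator $U_\tau=T_\tau+C_0S_{\theta\tau}$ has a non-negative kernel for a suitable $C_0$. The two identities for $T_\tau$ and $v$ yield
\[
\frac d{d\tau}\Bigl[U_\tau g(t-\tau)-S_\tau Lv(t-\tau)\Bigr]=-U_\tau(g_t+\theta Lg)(t-\tau)\le0 .
\]
At $\tau=0$ the bracket equals $v_t+C_0g$. For $\tau>0$ it is at least $-C\|v\|_\infty/\tau$, by \eqref{ker}. Let $\tau\to\infty$.
\end{proof}

For the rest of the paper, Assumption~\ref{A} is in force. We define the dissipation of $(u,v)\in\sS$ by
\[
\cD=u^qv^p\,Z(v_t/u^q)\ge0 .
\]
By Lemmas~\ref{L-reg}--\ref{L-low}, $\cD\le Cv^p|v_t|$ is bounded. The scaling \eqref{scal} leaves $v_t/u^q$ unchanged and multiplies $\cD$ by $\lambda^{\gamma+2}$. The following local energy inequality is the heart of the proof.

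\begin{lemma}\label{L-en}
Every $(u,v)\in\sS$ satisfies
\[
\iint_{Q_1}\cD\le C\int_{-4}^4\int_\Rd\bigl(1+\rho^{-\gamma-1}\bigr)\,\omega_\alpha(x)\,dx\,dt .
\]
\end{lemma}

\begin{proof}
We divide the proof into four steps.

\smallskip\noindent{\bf Step 1.} We construct the multipliers. For $u>0$ and $\psi\in\RR$ put $s=\psi/u^q$ and
\[
F=\frac{\psi}{1+\theta}-u^qZ(s),\qquad G=u\Bigl(Y(s)-\frac\theta{1+\theta}\Bigr),\qquad \cE=\frac{uF+q(\psi-u^q)G}{q+1}.
\]
From \eqref{ode} one checks that $\cE$ is of class $C^1$, with
\begin{equation}\label{dE}
\partial_u\cE=F-qu^{q-1}G,\qquad \partial_\psi\cE=G .
\end{equation}
The field $W=(\theta F,G)$ is locally Lipschitz, and
\[
\partial_u(\theta F)=\theta qu^{q-1}(sZ'-Z),\qquad \partial_\psi G=u^{1-q}Y',\qquad \partial_\psi(\theta F)+\partial_uG=Y-qsY'-\theta Z'.
\]
So \eqref{mon} says that the symmetric part of the Jacobian of $W$ is non-negative. Hence $W$ is monotone on the half-plane $\{u>0\}$.

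Let $\cK$ be this half-plane if $q\ge1$, and let $\cK=\{u>0,\ \psi\ge-C_0u^q\}$ if $q<1$. In both cases $\cK$ is convex and contains the values of $(u,v_t)$. With $N=u^q+|\psi|$, Lemma~\ref{L-prof} gives
\begin{equation}\label{gr}
|F|+u^{q-1}|G|\le CN,\qquad |\cE|\le CN^{1+1/q}\qquad\text{in }\cK .
\end{equation}

\smallskip\noindent{\bf Step 2.} Let $\xi_i=(u_i,\psi_i)\in\cK$ and $\eta_i\ge0$ for $i=0,1$. We claim that
\begin{equation}\label{two}
\begin{split}
\bigl(\eta_1W(\xi_1)-\eta_0W(\xi_0)\bigr)\cdot(\xi_1-\xi_0)\ge{}&(\eta_1-\eta_0)\bigl(\cE(\xi_1)-\cE(\xi_0)\bigr)\\
&-C|\eta_1-\eta_0|\,|u_1-u_0|\,\bigl(N(\xi_0)+N(\xi_1)\bigr).
\end{split}
\end{equation}
Let $\xi_\tau=(1-\tau)\xi_0+\tau\xi_1$. The function $\tau\mapsto W(\xi_\tau)\cdot(\xi_1-\xi_0)$ is non-decreasing, so its mean $\Theta$ over $[0,1]$ lies between its end values. The left side of \eqref{two} is therefore at least $(\eta_1-\eta_0)\Theta$. By \eqref{dE},
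\begin{equation}\label{form}
W\cdot d\xi=d\cE+\bigl((\theta-1)F+qu^{q-1}G\bigr)du .
\end{equation}
Integrate this along the segment, and use \eqref{gr} and $N(\xi_\tau)\le N(\xi_0)+N(\xi_1)$. The claim follows.

Now let $\xi=(u,\psi):\Rd\to\cK$ be smooth and bounded with bounded derivatives, and let $0\le\eta\in C_c^\infty(\Rd)$. Then
\begin{equation}\label{sp}
\int\eta\,W(\xi)\cdot L\xi\ge\int\cE(\xi)\,L\eta-C\int N(\xi)\,\cC[u],
\end{equation}
where
\[
\cC[u](x)=
\begin{cases}
\displaystyle\int|\eta(x)-\eta(y)|\,|u(x)-u(y)|\,k(x-y)\,dy&\text{if }\alpha<2,\\[2mm]
|\nabla\eta(x)|\,|\nabla u(x)|&\text{if }\alpha=2.
\end{cases}
\]
For $\alpha<2$, multiply \eqref{two} by $\frac12k(x-y)$, integrate over $|x-y|>\eps$ and let $\eps\to0$. For $\alpha=2$, integrate by parts, discard the non-negative term $\eta\sum_i\partial_i(W(\xi))\cdot\partial_i\xi$, and use \eqref{form} and \eqref{gr}.

\smallskip\noindent{\bf Step 3.} Let $(u,v)\in\sS$, $\psi=v_t$ and $\xi=(u,\psi)$. Then $\psi_t+L\psi=\partial_t(u^q)$ in distributions. Suppose for a moment that $\xi$ is smooth. By \eqref{dE},
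\[
\partial_t\cE=Fu_t+G\bigl(\psi_t-\partial_t(u^q)\bigr)=Fv^p-W\cdot L\xi ,
\]
while the definition of $F$ gives
\[
Fv^p=c_0\,\partial_t(v^{p+1})-\cD,\qquad c_0=\frac1{(1+\theta)(p+1)} .
\]
Thus $\cE-c_0v^{p+1}$ is the density of the Lyapunov functional. Fix $\eta\in C_c^\infty(Q_2)$ with $0\le\eta\le1$ and $\eta=1$ in $Q_1$. Multiplying by $\eta$ and using \eqref{sp}, we get
\begin{equation}\label{en}
\iint\eta\,\cD\le\iint\eta_t\,(\cE-c_0v^{p+1})-\iint\cE\,L\eta+C\iint N\,\cC[u].
\end{equation}

To justify \eqref{en} in general, perform the computation with the space-time mollification $\xi^\eps=(u^\eps,\psi^\eps)$. It takes values in $\cK$ by convexity, and it satisfies
\[
\partial_t\cE(\xi^\eps)=F(\xi^\eps)(v^p)^\eps-W(\xi^\eps)\cdot L\xi^\eps+G(\xi^\eps)\bigl[(qu^{q-1}u_t)^\eps-q(u^\eps)^{q-1}u^\eps_t\bigr].
\]
The bracket tends to zero locally uniformly, because $u$ is positive and $u,u_t$ are continuous. After \eqref{sp} has been applied, no derivative of $\psi^\eps$ remains. By Lemma~\ref{L-reg}, $u$ is globally $\frac\alpha2$-H\"older continuous in $x$, so $\cC[u^\eps]\to\cC[u]$ almost everywhere, with a majorant that is a multiple of $\omega_\alpha$. Dominated convergence now gives \eqref{en}.

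\smallskip\noindent{\bf Step 4.} We estimate the right side of \eqref{en}. We have $|\eta_t|+|L\eta|\le C\omega_\alpha$. By Lemma~\ref{L-reg} and \eqref{gr}, $N\le C\rho^{-qa}$ and $|\cE|+v^{p+1}\le C\rho^{-\gamma}$. Since $qa+a=\gamma$, it is enough to show that
\begin{equation}\label{com}
\cC[u](x,t)\le C\bigl(1+\rho(x,t)^{-a-1}\bigr)\,\omega_\alpha(x).
\end{equation}
For $\alpha=2$ this is contained in Lemma~\ref{L-reg}. Let $\alpha<2$ and $\rho=\rho(x,t)$. If $x\notin\sB_3$, then Lemmas~\ref{L-mass} and~\ref{L-reg} give
\[
\cC[u](x,t)\le C\omega_\alpha(x)\int_{\sB_2}\bigl(u(x,t)+u(y,t)\bigr)dy\le C(\rho^{-a}+1)\,\omega_\alpha(x).
\]
Suppose that $x\in\sB_3$, and use $|\eta(x,t)-\eta(y,t)|\le C\min\{1,|x-y|\}$. The points $y\in\sB_\rho(x)$ contribute at most
\[
C\rho^{-a-1}\int\min\{1,|z|\}\,|z|^{\alpha/2}k(z)\,dz\le C\rho^{-a-1}.
\]
On the shell $\sB_{2R}(x)\setminus\sB_R(x)$, where $R=2^j\rho$ and $j\ge0$, we have $\min\{1,|x-y|\}\le2R$ and $k(x-y)\le CR^{-n-2}$. By Lemma~\ref{L-mass}, the integral of $u(x,t)+u(y,t)$ over this shell is at most $CR^n\rho^{-a}$. So the shell contributes at most $C\rho^{-a}R^{-1}$. Summing over $j$ proves \eqref{com}.
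\end{proof}

The elliptic theorem enters through a lower bound on the dissipation.

\begin{lemma}\label{L-coer}
There are $R_0,c>0$ such that, for every $(u,v)\in\sS$ and every point $P$,
\[
\iint_{Q_{R_0/M(P)}(P)}\cD\ge c\,M(P)^{\gamma-n}.
\]
\end{lemma}

\begin{proof}
By scaling we may take $P=0$ and $M(0)=1$. If the assertion fails, there are $(u_j,v_j)\in\sS$ with $M_j(0)=1$ and $\iint_{Q_{3j}}\cD_j\to0$. Apply Lemma~\ref{L-comp}. The rescaling multiplies the integral of $\cD_j$ by $\lambda_j^{\gamma-n}$, which is at most $1$ because $\gamma>n$. So the rescaled solutions satisfy $\iint_{Q_j}\cD_j\to0$ and converge to some $(u,v)\in\sS$.

On compact sets they stay between two positive constants. Since $Z(s)\ge c\min\{s^2,|s|\}$, it follows that $\partial_tv_j\to0$ in $L^1_{\rm loc}$. Hence $v$ does not depend on $t$, and neither does $u^q=Lv$. Thus constant multiples of $u$ and $v$ form a bounded positive solution of \eqref{ell}, which is smooth by interior Schauder estimates \cite{S}. This contradicts Theorem~\ref{T-ell}.
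\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorems~\ref{T2} and~\ref{T3}]
Steps 1 and 2 show that $\sS$ is empty. Suppose to the contrary that $(u,v)\in\sS$, and set
\[
\Lambda=\sup_P\iint_{Q_1(P)}\cD<\infty .
\]

\smallskip\noindent{\bf Step 1.} Let $R_1=R_0+3$ and $0<r\le1/R_1$. We claim that for every $P$
\begin{equation}\label{lev}
\bigl|\{\rho<r\}\cap Q_1(P)\bigr|\le Cr^{\gamma+2}\Lambda .
\end{equation}
If $\rho(P')<r$, then $M(P'')>1/r$ for some $P''\in Q_{3r}(P')$. By Lemma~\ref{L-coer},
\[
\iint_{Q_{R_1r}(P')}\cD\ge c\,r^{n-\gamma}.
\]
Integrate this over $P'\in\{\rho<r\}\cap Q_1(P)$. By Fubini's theorem the left side is at most $Cr^{n+2}\iint_{Q_2(P)}\cD\le Cr^{n+2}\Lambda$, and \eqref{lev} follows.

\smallskip\noindent{\bf Step 2.} Splitting $\{\rho<r\}$ dyadically and using \eqref{lev}, we obtain
\[
\iint_{Q_1(P)}\rho^{-\gamma-1}\le Cr^{-\gamma-1}+C\sum_{j\ge0}(2^{-j}r)^{-\gamma-1}(2^{-j}r)^{\gamma+2}\Lambda\le Cr^{-\gamma-1}+Cr\Lambda .
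\]
The weight $\omega_\alpha$ is summable over a covering of $\Rd\times(-4,4)$ by unit cylinders. Hence Lemma~\ref{L-en}, applied to all translates of $(u,v)$, gives
\[
\Lambda\le Cr^{-\gamma-1}+Cr\Lambda .
\]
Fixing $r$ small, we conclude that $\Lambda\le C$. By Lemma~\ref{L-coer}, at every point either $M(P)\le R_0$ or $cM(P)^{\gamma-n}\le\Lambda\le C$. Since $\gamma>n$, this gives $\sup M\le C$, with one constant for all elements of $\sS$. But $\sS$ is invariant under \eqref{scal}, so $\lambda\sup M\le C$ for every $\lambda>0$. This is impossible, and $\sS$ is empty.

\smallskip\noindent{\bf Step 3.} By Lemma~\ref{L-comp}, there is now an integer $j_0$ such that no solution in $Q_{3j_0}$ has $M(0)=1$. By scaling, every solution in a cylinder $Q_R(P)$ satisfies $M(P)\le3j_0/R$. For a solution of \eqref{P} and $P=(x,t)\in D\times I$, we may take any finite $R\le c\,\delta(x,t)^{1/2}$, where $c$ accounts for the dilation leading to \eqref{sys}. This proves Theorem~\ref{T3}. If $D\times I=\Rd\times\RR$, we let $R\to\infty$ and obtain Theorem~\ref{T2}.
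\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
It suffices to check Assumption~\ref{A}. Let $p_*=(\sigma_1+\sigma_2)^2/(\sigma_1^2+\sigma_2^2)$, and suppose that $q\ge2$ and $p\ge p_*$. Then \eqref{sub} gives
\[
1-\frac\alpha d<\frac13+\frac1{p_*+1}.
\]
If $\sigma_1=\sigma_2$, then $p_*=2$ and this forces $d<3\alpha$. In general $p_*>1$, and it forces $d<6\alpha$. Both conclusions contradict the corresponding hypothesis, so Theorem~\ref{T2} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} A.~Biswas, Liouville type results for systems of equations involving fractional Laplacian in exterior domains, arXiv:1810.03265.

\bibitem{CS} Z.-Q.~Chen and R.~Song, Intrinsic ultracontractivity and conditional gauge for symmetric stable processes, \emph{J. Funct. Anal.} 150 (1997), 204--239.

\bibitem{CGH} Z.~Cheng, C.~Gui and Y.~Hu, Existence of solutions to the supercritical Hardy--Littlewood--Sobolev system with fractional Laplacians, \emph{Discrete Contin. Dyn. Syst.} 39 (2019), 1345--1358.

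\bibitem{EH} M.~Escobedo and M.~A.~Herrero, Boundedness and blow up for a semilinear reaction-diffusion system, \emph{J. Differential Equations} 89 (1991), 176--202.

\bibitem{FLU} M.~Fila, H.~A.~Levine and Y.~Uda, A Fujita-type global existence--global non-existence theorem for a system of reaction diffusion equations with differing diffusivities, \emph{Math. Methods Appl. Sci.} 17 (1994), 807--835.

\bibitem{GOX} Yahong Guo, Y.~Ouyang and J.~Xie, An optimal Liouville theorem for the fully fractional heat equation, arXiv:2611.26767.

\bibitem{GPWY} Yuxia Guo, S.~Peng, W.~Wang and T.~Yuan, The parabolic Lane--Emden conjecture for $n\ge6$, arXiv:2612.25960.

\bibitem{H} F.~Hang, On the integral systems related to Hardy--Littlewood--Sobolev inequality, \emph{Math. Res. Lett.} 14 (2007), 373--383.

\bibitem{IW} N.~Ikeda and S.~Watanabe, On some relations between the harmonic measure and the L\'evy measure for a certain class of Markov processes, \emph{J. Math. Kyoto Univ.} 2 (1962), 79--95.

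\bibitem{KO} T.~Kakehi and Y.~Oshita, Blowup and global existence of a solution to a semilinear reaction-diffusion system with the fractional Laplacian, \emph{Math. J. Okayama Univ.} 59 (2017), 175--218.

\bibitem{L} E.~H.~Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, \emph{Ann. of Math.} 118 (1983), 349--374.

\bibitem{MW} L.~Mei and J.~Wei, A proof of the fractional Lane--Emden conjecture, arXiv:2610.10188.

\bibitem{NNP} Q.~A.~Ng\^o, V.~H.~Nguyen and Q.~H.~Phan, A pointwise inequality for a biharmonic equation with negative exponent and related problems, \emph{Nonlinearity} 31 (2018), 5484--5499.

\bibitem{OAI} OpenAI, The subcritical H\'enon--Lane--Emden conjecture, preprint, 24 September 2026, \url{https://github.com/openai/math}.

\bibitem{PQS1} P.~Pol\'a\v cik, P.~Quittner and Ph.~Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems. I: Elliptic equations and systems, \emph{Duke Math. J.} 139 (2007), 555--579.

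\bibitem{PQS2} P.~Pol\'a\v cik, P.~Quittner and Ph.~Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems. II: Parabolic equations, \emph{Indiana Univ. Math. J.} 56 (2007), 879--908.

\bibitem{Q} P.~Quittner, Optimal Liouville theorems for superlinear parabolic problems, \emph{Duke Math. J.} 170 (2021), 1113--1136.

\bibitem{SZ} J.~Serrin and H.~Zou, Existence of positive solutions of the Lane--Emden system, \emph{Atti Sem. Mat. Fis. Univ. Modena} 46 (1998), suppl., 369--380.

\bibitem{S} L.~Silvestre, Regularity of the obstacle problem for a fractional power of the Laplace operator, \emph{Comm. Pure Appl. Math.} 60 (2007), 67--112.

\end{thebibliography}

\end{document}
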